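\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\mathsf d_\alpha}
\newcommand{\dz}{\mathsf d_0}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Wasserstein stability of joint stochastic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Running Eldan's $\alpha$-scheme on two probability measures with one Brownian motion couples them, and the cost of this coupling defines Eldan's $\alpha$-distance. Alberts, Xu and Ye showed that for $\alpha=0$ it induces the Wasserstein topology on measures supported in a fixed compact set. We find the exact range of this equivalence in dimensions $d\ge2$ and remove the support assumption. For every $\alpha<1/2$, the scheme is well posed for all measures with finite second moment, and the distance induces the $W_2$ topology on all of them. For $\alpha\ge1/2$ the equivalence fails, already for measures on three points. On bounded sets we prove a H\"older comparison with $W_2$ for every $\alpha<1/2$. For $\alpha=0$ we obtain the exponent $2/(3+\sqrt d)$ when $d\ge2$, and the optimal threshold $1/2$ when $d=1$. Finally, we show that, in contrast with Brenier maps, no positive exponent works in all dimensions.
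\end{abstract}

\section{Introduction}

Stochastic localization (SL), introduced by Eldan \cite{Eld}, shrinks a probability measure $\mu$ on $\R^d$ to a random point $X^\mu\sim\mu$ by tilting it along a Brownian path. Alberts, Xu and Ye \cite{AXY} considered the family of schemes in which the tilt is preconditioned by the power $-\alpha$ of the current covariance. Using the same path for every measure, they defined Eldan's $\alpha$-distance
\[
\ds(\mu,\nu)=\E\big[|X^\mu-X^\nu|^2\big]^{1/2}\ge W_2(\mu,\nu),
\]
and proposed it as a computable substitute for the $2$-Wasserstein distance $W_2$.

Such a substitute should be small whenever $W_2$ is small. The comparison theorem of \cite[Section 5.2]{AXY} establishes this for $\alpha=0$ and measures on a common compact set. Its proof uses a Gr\"onwall bound that grows at least exponentially with the time horizon, and gives no power rate. It does not cover $\alpha>0$, and the authors ask what can be said for $\alpha=1/2$ \cite[Section 9]{AXY}. In this work we settle the qualitative question for every $\alpha$ in dimensions $d\ge2$, and then study the rate.

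\subsection{Contributions}

Let $\beta_*(d,\alpha)$ be the supremum of the exponents $\beta$ for which $\ds\le CW_2^\beta$ holds, with some $C$, for all probability measures on the unit ball of $\R^d$.

\begin{itemize}
\item For $0\le\alpha<1/2$, we show that Eldan's $\alpha$-scheme is well posed on the space $\Pt$ of all probability measures with finite second moment, and that $\ds$ and $W_2$ are topologically equivalent on $\Pt$ (Theorem~\ref{thm:top}). The range is exact: for $d\ge2$ the equivalence fails for every $\alpha\in[1/2,1]$ (Theorem~\ref{thm:fail}).

\item Throughout the range $\alpha<1/2$, the equivalence is H\"older on bounded sets (Theorem~\ref{thm:holder}). For $d\ge2$ our bounds read
\[
\big(c_d(1-2\alpha)\big)^d\le\beta_*(d,\alpha)\le\tfrac12-\alpha .
\]

\item For $\alpha=0$, we prove $\beta_*(d,0)\ge2/(3+\sqrt d)$, with a constant linear in $d$ (Theorem~\ref{thm:zero}). In dimension one this is optimal: $\beta_*(1,0)=1/2$.

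\item The loss with dimension is real: $\beta_*(d,0)\to0$ as $d\to\infty$ (Theorem~\ref{thm:dim}).
\end{itemize}

We do not determine the value of $\beta_*(d,0)$ for $d\ge2$, or its rate of decay.

\subsection{Related work}

Eldan, Mikulincer and Zhai \cite{EMZ} constructed covariance-adapted schemes for measures with bounded support and smooth density. We borrow their device of restarting in lower dimension when the covariance degenerates. For $\alpha=0$, the joint scheme is the parallel coupling of Klartag and Lehec \cite{KL}, who used it to compare exponential tilts of a single log-concave measure. Their differential equation for the difference of two observation processes is our starting point in Section~\ref{sec:dim}. Up to a time change, $X^\mu$ is then the Brownian transport map of \cite{MS}.

Stability with respect to the target has been studied for other transport maps. For Brenier maps it was developed in \cite{DM}, and the sharp $W_2$ exponent for bounded targets is now known to be $1/3$ in every dimension $d\ge2$, for uniform sources on convex bodies \cite{OAI} and for log-concave sources \cite{WW}. Theorem~\ref{thm:zero} gives $\dz$ a better exponent for $d\le8$, while Theorem~\ref{thm:dim} shows that its exponent is worse for large $d$. For the Kim--Milman map, Chewi, Eichinger and Pooladian \cite{CEP} obtain nearly Lipschitz stability when one target satisfies a Hessian bound along the heat flow. Our estimates assume no regularity of either measure.

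\subsection{Organization}

Section~\ref{sec:sl} sets up the scheme and its calculus. Section~\ref{sec:top} treats topological equivalence, Section~\ref{sec:holder} proves the H\"older estimates, and Section~\ref{sec:dim} rules out a dimension-free exponent. Section~\ref{sec:conc} lists what remains open.

\paragraph{Notation} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\mu(\varphi)=\int\varphi\dd\mu$. Powers of a positive semidefinite matrix are taken on its range and vanish on its kernel. The constants $C,c>0$ may change from line to line.

\section{Stochastic localization}\label{sec:sl}

\subsection{Eldan's $\alpha$-scheme}

For $\nu\in\Pt$ with mean $a$ and covariance $\Sigma$, put $f_\nu(x)=\Sigma^{-\alpha}(x-a)$. Let $W$ be a standard Brownian motion in $\R^d$. Eldan's $\alpha$-scheme started at $\mu$ is an adapted, $W_2$-continuous process $\mu_t$ such that
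\begin{equation}\label{sl}
\mu_t(\varphi)=\mu(\varphi)+\int_0^t\mu_s(\varphi f_{\mu_s})\cdot\mathrm dW_s
\quad\text{for all bounded Lipschitz }\varphi .
\end{equation}
This is the density equation $\mathrm dp_t=p_tf_{\mu_t}\cdot\mathrm dW_t$ of \cite{AXY} tested against $\varphi$. In this form it does not presuppose $\mu_t\ll\mu$. By Cauchy--Schwarz,
\begin{equation}\label{coef}
|\nu(\varphi f_\nu)|\le\|\varphi\|_\infty\|\Sigma^{1/2-\alpha}\| .
\end{equation}

If $\mu$ has finite support, \eqref{sl} is an SDE for the weights, with smooth coefficients until the rank of the covariance drops. The weights are bounded martingales, so they converge at that time and the equation can be restarted. After at most $d$ restarts we obtain a unique strong solution, for every $\alpha\in[0,1]$.

\subsection{SL calculus}

Let $a_t$ and $\Sigma_t$ be the mean and covariance of $\mu_t$. Assume that $\alpha<1/2$ or that $\mu$ has finite support. By a monotone class argument, $\mu_t(\varphi)$ is a martingale for every $\mu$-integrable $\varphi$. By truncation, \eqref{sl} extends to $\varphi(x)=x$. Hence
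\begin{equation}\label{calc}
\mathrm da_t=\Sigma_t^{1-\alpha}\dd W_t,\qquad
\tr\Sigma_t+\int_0^t\tr\Sigma_s^{2-2\alpha}\dd s\ \text{ is a martingale}.
\end{equation}
It follows that $\E\tr\Sigma_t\to0$. For $\alpha<1/2$, Jensen's inequality gives the rate $C_{d,\alpha}t^{-1/(1-2\alpha)}$, as in \cite[Theorem 3.1]{AXY}. So $a_t$ converges in $L^2$ to a point $X^\mu\sim\mu$, and $\E|X^\mu-a_t|^2=\E\tr\Sigma_t$.

Whenever the schemes are unique, for $\gamma>0$ and bounded stopping times $\sigma$ we have
\begin{equation}\label{markov}
\ds(\gamma\mu,\gamma\nu)=\gamma\,\ds(\mu,\nu),\qquad
\ds^2(\mu,\nu)=\E\,\ds^2(\mu_\sigma,\nu_\sigma),
\end{equation}
where $\gamma\mu$ is the dilate of $\mu$. The first identity holds because dilation speeds up both schemes by the same factor $\gamma^{2-4\alpha}$. The second is the strong Markov property.

The threshold $1/2$ enters through the next lemma, an elementary case of the H\"older continuity of Mazur maps \cite{Ric}.

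\begin{lemma}\label{mazur}
Let $0\le\alpha<1/2$. For a square-integrable random vector $Y$, set $F(Y)=\Cov(Y)^{-\alpha}(Y-\E Y)$. Then $\|F(Y)-F(Y')\|_{L^2}\le C_d\|Y-Y'\|_{L^2}^{1-2\alpha}$.
\end{lemma}

\begin{proof}
We may assume that both vectors are centered. Identify $Y$ with the operator $T:u\mapsto u\cdot Y$ from $\R^d$ to $L^2$, and let $A=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. This self-adjoint operator has rank at most $2d$, and $F(Y)$ corresponds in the same way to $g(A)$, where $g(s)=\operatorname{sign}(s)|s|^{1-2\alpha}$. The function $g_\delta(s)=s\max(|s|,\delta)^{-2\alpha}$ is $\delta^{-2\alpha}$-Lipschitz, and $|g-g_\delta|\le\delta^{1-2\alpha}$, with both functions vanishing at $0$. Expanding in eigenbases of $A$ and $A'$ shows that $g_\delta$ has the same Lipschitz constant for the Hilbert--Schmidt norm. Thus
\[
\|g(A)-g(A')\|_F\le\delta^{-2\alpha}\|A-A'\|_F+2\sqrt{2d}\,\delta^{1-2\alpha}.
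\]
Take $\delta=\|Y-Y'\|_{L^2}$.
\end{proof}

We compare two schemes using Le Cam's triangular discrimination. Let $p_t,q_t$ be martingale probability densities with respect to a measure $\pi$, with $\mathrm dp=pf\cdot\mathrm dW$ and $\mathrm dq=qf'\cdot\mathrm dW$. Set
\[
\D_t=\int\frac{(p_t-q_t)^2}{p_t+q_t}\dd\pi,\qquad h=\frac{pq}{p+q}\le\min(p,q).
\]
By It\^o's formula, the integrand of $\D$ has drift $4p^2q^2(p+q)^{-3}|f-f'|^2$ until $p$ or $q$ vanishes, and no drift afterwards. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{lecam}
\operatorname{drift}(\D)\le\int h|f-f'|^2\dd\pi,\qquad
\Big|\int(p-q)g\dd\pi\Big|^2\le\D\int(p+q)|g|^2\dd\pi .
\end{equation}

\section{Topological equivalence between $\ds$ and $W_2$}\label{sec:top}

\subsection{The range $\alpha<1/2$}

\begin{theorem}\label{thm:top}
Let $0\le\alpha<1/2$ and $d\ge1$. For every $\mu\in\Pt$, equation \eqref{sl} has a strong solution, which is pathwise unique. The metrics $\ds$ and $W_2$ induce the same topology on $\Pt$.
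\end{theorem}

\begin{remark}
The natural Lipschitz constant of \eqref{sl} is the fourth moment of $\mu_t$, which may be infinite at $t=0$. We show that it is $o(1/t)$ in an averaged sense. As in Nagumo's uniqueness criterion for ODEs, this is enough.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
\emph{Uniqueness.} We induct on the dimension of the affine hull of the support of $\mu$; dimension zero is trivial. Working in this hull, assume that $a_0=0$ and that $\Sigma_0$ is invertible. Let $\mu_t,\mu_t'$ be two solutions. Fix a small $\eta>0$. Let $\sigma$ be the first time at which an eigenvalue of $\Sigma_t$ or $\Sigma'_t$ leaves $(\eta,1/\eta)$, or one of $|a_t|,|a_t'|,t$ reaches $1/\eta$. All processes are stopped at $\sigma$, and constants may depend on $\eta$.

Let $p_t(x)$ be the stochastic exponential of $\int f_{\mu_s}(x)\cdot\mathrm dW_s$. Then
\[
p_t(x)=\exp\big(\theta_t\cdot x-\tfrac12x\cdot G_tx-c_t\big),\qquad
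\mathrm d\theta=\Sigma^{-2\alpha}a\dd t+\Sigma^{-\alpha}\dd W,\quad
\mathrm dG=\Sigma^{-2\alpha}\dd t,
\]
with a scalar semimartingale $c_t$. For compactly supported Lipschitz $\varphi$, the It\^o--Wentzell formula gives $\mathrm d\mu_t(\varphi/p_t)=0$. Hence $\mu_t=p_t\mu$, and likewise $\mu'_t=q_t\mu$.

Apply \eqref{lecam} with $\pi=\mu$, and put $K_t=(\mu_t+\mu_t')(1+|x|^4)$. Then
\[
\operatorname{drift}(\D)\le C\big(|a-a'|^2+\|\Sigma-\Sigma'\|^2\big)\le C\min(1,K\D).
\]
So $\E\D_s\le Cs$, and $\D_t\exp(-C\int_{s\wedge\sigma}^{t\wedge\sigma}K)$ is a supermartingale for $t\ge s$. For every $\delta>0$ it follows that
\begin{equation}\label{nagumo}
\P(\D_t>\delta)\le\P\Big(C\int_{s\wedge\sigma}^{\sigma}K>\tfrac12\log\tfrac1s\Big)+\frac{C\sqrt s}{\delta}.
\end{equation}

To estimate $K$, note that for $t\le\sigma$ we have $ctI\preceq G_t\preceq CtI$, and $c_t\ge-C$ by Jensen's inequality. Also $\E|\theta_t|^2\le Ct$. If $|x|\ge4|\theta_t|/(ct)$, then $p_t(x)\le Ce^{-ct|x|^2/4}$, so $|x|^2p_t(x)\le C/t$. With $v_t=\mu_t(|x|^2\mathbf 1_{|x|>R})$, we obtain
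\[
\mu_t(|x|^4)\le R^4+\frac{C|\theta_t|^2}{t^2}\,v_t+\frac Ct\,v_0 .
\]
Take $R$ so large that $v_0\le1$. By Doob's inequality, $\sup_tv_t\le\sqrt{v_0}$ outside an event of probability $\sqrt{v_0}$. Off that event, the integral of $\mu_t(|x|^4)$ over $[s\wedge\sigma,\sigma]$ has expectation at most $CR^4+C\sqrt{v_0}\log(1/(\eta s))$. The same holds for $\mu'_t$. Since $v_0\to0$ as $R\to\infty$, we conclude that $\int_{s\wedge\sigma}^\sigma K=o(\log(1/s))$ in probability as $s\to0$. Now \eqref{nagumo} gives $\D_t=0$.

Letting $\eta\to0$ and using continuity, the solutions agree up to and including the first time their covariance is singular. After that time, the induction hypothesis applies conditionally.

\emph{Existence and continuity.} Suppose that $\mu^n\to\mu$ in $W_2$ and that each $\mu^n$ has a scheme $\mu^n_t$ driven by $W$. By de la Vall\'ee Poussin's theorem, $\sup_n\mu^n(\psi)<\infty$ for some continuous $\psi\ge0$ with $\psi(x)/|x|^2\to\infty$. By Doob's inequality, with probability $1-C/L$ the process $\mu^n_t$ stays in the $W_2$-compact set $\{\nu:\nu(\psi)\le L\}$. The integrands in \eqref{sl} are bounded on this set by \eqref{coef}, so each sequence of real processes $\mu^n_t(\varphi)$ is tight. Compact containment, together with tightness for a separating linear family of test functions, implies tightness in $C([0,\infty),\Pt)$ \cite[Theorem 3.1]{Jak}.

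By Lemma~\ref{mazur}, the map $\nu\mapsto\nu(\varphi f_\nu)$ is $W_2$-continuous. Consider a limit in law of triples $(\mu^{n_k}_\cdot,\mu^{m_k}_\cdot,W)$ with $n_k,m_k\to\infty$. Stochastic integrals against $W$ pass to the limit when the integrands converge jointly with $W$ \cite[Theorem 2.2]{KP}. So the limit consists of two solutions started at $\mu$ and driven by one Brownian motion, and they coincide by uniqueness. A sequence all of whose pair limits lie on the diagonal converges in probability \cite[Lemma 1.1]{GK}. Thus $\mu^n_\cdot$ converges in probability, and its limit is a strong solution. Choosing $\mu^n$ with finite support proves existence.

The argument now applies to every sequence $\mu^n\to\mu$. It gives $a^n_t\to a_t$ in probability for each $t$. Since $\E|X^{\mu^n}-a^n_t|^2\le Ct^{-1/(1-2\alpha)}$ uniformly in $n$, we get $X^{\mu^n}\to X^\mu$ in probability. The second moments converge as well, so $\ds(\mu^n,\mu)\to0$. The converse follows from $W_2\le\ds$.
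\end{proof}

\subsection{The range $\alpha\ge1/2$}

For $\alpha\ge1/2$, a direction of vanishing variance is still observed at a nonvanishing rate, and this observation can decide where the measure localizes.

\begin{theorem}\label{thm:fail}
Let $d\ge2$, $0\le\alpha\le1$ and $0<\e\le1$. Let $\mu$ be uniform on $\{-e_1,0,e_1\}$ and $\nu$ be uniform on $\{-e_1,\e e_2,e_1\}$. Then $W_2(\mu,\nu)\le\e$, whereas
\[
\ds^2(\mu,\nu)\ge c\min(1,\e^{1-2\alpha})
\]
with an absolute constant $c>0$. In particular, $\ds$ and $W_2$ are not topologically equivalent on the unit ball for $\alpha\ge1/2$, and $\beta_*(d,\alpha)\le1/2-\alpha$ for $\alpha<1/2$.
\end{theorem}

\begin{proof}
Let $I$ and $I'$ be the indicators of $\{X^\mu=0\}$ and $\{X^\nu=\e e_2\}$, so that $\E|I-I'|\le\ds^2(\mu,\nu)$. The variable $I-\frac13$ is a stochastic integral against $W^1$ only. If $\Lambda_t$ is the covariance of $\nu_t$, then \eqref{calc} gives
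\[
I'=X^\nu\cdot e_2/\e=\tfrac13+\e^{-1}\int_0^\infty\Lambda_t^{1-\alpha}e_2\cdot\mathrm dW_t .
\]
Put $r=\min(1,\e^{2\alpha-1})$, and let $\zeta$ be the exit time of $W^2$ from $(-r,r)$. By It\^o's isometry,
\[
r\,\ds^2(\mu,\nu)\ge\E\big[(I'-I)W^2_\zeta\big]=\e^{-1}\,\E\int_0^\zeta e_2\cdot\Lambda_t^{1-\alpha}e_2\dd t .
\]
Let $\sigma$ be the first time a weight of $\nu_t$ has moved by $1/6$. In the plane of the support, $\det\Lambda_t$ equals $4\e^2$ times the product of the three weights. So before $\sigma$ the eigenvalues of $\Lambda_t$ in this plane lie in $[c\e^2,1]$, and the right-hand side is at least $c\e^{1-2\alpha}\E[\zeta\wedge\sigma]$. By \eqref{coef}, the three weights and $W^2/r$ have quadratic variation rates at most $C/r^2$ before $\sigma$. One of them has moved by at least $1/6$ at time $\zeta\wedge\sigma$, so $\E[\zeta\wedge\sigma]\ge cr^2$. Hence $\ds^2(\mu,\nu)\ge c\e^{1-2\alpha}r$.
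\end{proof}

\section{H\"older estimates}\label{sec:holder}

By \eqref{markov} and Theorem~\ref{thm:top}, it suffices to prove the estimates of this section for distinct, finitely supported $\mu,\nu$ in the unit ball. Let $\e=W_2(\mu,\nu)$, and let $\pi(\mathrm dx,\mathrm dx')$ be an optimal coupling. We regard the densities $p=p_t(x)$ of $\mu_t$ and $q=q_t(x')$ of $\nu_t$ as densities with respect to $\pi$. Thus \eqref{lecam} applies with $f=f_{\mu_t}(x)$ and $f'=f_{\nu_t}(x')$. Moreover,
\[
e_t=\int(p_t+q_t)|x-x'|^2\dd\pi
\]
is a martingale with mean $2\e^2$. Integrals written without a measure are taken against $\pi$.

\subsection{All $\alpha<1/2$}

\begin{theorem}\label{thm:holder}
Let $0\le\alpha<1/2$. There are $c_d>0$ and $C_{d,\alpha}$ such that, with $\beta=(c_d(1-2\alpha))^d$, all probability measures $\mu,\nu$ on a ball of radius $R$ satisfy
\[
W_2(\mu,\nu)\le\ds(\mu,\nu)\le C_{d,\alpha}R^{1-\beta}W_2(\mu,\nu)^\beta .
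\]
\end{theorem}

We run the schemes until $\mu_t$ is almost flat, and then induct on the dimension of its support. Constants in the next two lemmas depend only on $d$. Let the support of $\mu$ have affine hull of dimension $k\ge1$, and regard $\Sigma_t$ as a matrix on the corresponding $k$-dimensional space. For small $\eta>0$, let $\tau$ be the first time its least eigenvalue is at most $\eta$, and let $T=\eta^{-3}$. By \eqref{calc}, $\E\tau\le\eta^{-2}$, so $\P(\tau>T)\le\eta$. For $t<\tau$, put
\[
y=\Sigma_t^{-1/2}(x-a_t),\qquad K_t=\mu_t\big((1+|y|^2)|f|^2\big).
\]
The quantity $K_t$ is the rate at which perturbations grow. The key point is that its integral is only logarithmic in $1/\eta$.

\begin{lemma}\label{kurt}
With probability at least $1-\eta$, we have $\int_0^{\tau\wedge T}K_t\dd t\le C\log(1/\eta)$.
\end{lemma}

\begin{proof}
Let $z(x)\in\R^n$ list the monomials of degree at most two, and set $M_t=\eta^5I+\mu_t(zz^\top)$. Then $\mathrm dM=\sum_jT_j\dd W^j$, where $T_j=\mu_t(zz^\top f_j)$. Put $S_j=M^{-1/2}T_jM^{-1/2}$ and $Q=\sum_j\|S_j\|_F^2$. The process $\log\det M$ has drift $-Q/2$ and quadratic variation rate $\sum_j(\tr S_j)^2\le nQ$. Therefore
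\[
(\det M_t)^{1/(2n)}\exp\Big(\frac1{8n}\int_0^tQ\Big)
\]
is a supermartingale. Since $\eta^5I\preceq M_t\preceq CI$, Markov's inequality gives $\int_0^\infty Q\le C\log(1/\eta)$ with probability at least $1-\eta$.

View $M$ and $T_j$ as bilinear forms on polynomials. Let $u\in\{1,y_1,\dots,y_k\}$ and $k_j=\mu_t(u^2f_j^2)$. Before $\tau$, the coefficient vectors of $u$ and $uf_j$ have squared norms at most $C\eta^{-2}$. Hence $M(u,u)\le2$ and $M(uf_j,uf_j)\le k_j+C\eta^3$, while $T_j(u,uf_j)=k_j$. So
\[
\|S_j\|_F^2\ge\frac{k_j^2}{2(k_j+C\eta^3)}\ge\frac{k_j-C\eta^3}2 .
\]
Summing over $j$ and $u$ gives $K\le C(Q+\eta^3)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{drift}
If $t<\tau$ and $\D_t\le\eta^9$, then $\operatorname{drift}(\D)\le C\big((K+\eta^3)\D+e^{1-2\alpha}\big)$.
\end{lemma}

\begin{proof}
Let $\tilde a$ and $\tilde\Sigma$ be the mean and covariance of $x$ under $q\pi$, and let $\tilde f=\tilde\Sigma^{-\alpha}(x-\tilde a)$. Lemma~\ref{mazur}, applied under $q\pi$, gives $\int q|\tilde f-f'|^2\le Ce^{1-2\alpha}$. Since $h\le\min(p,q)$, it remains to bound
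\[
\int p|f-\tilde f|^2=\big\|(\tilde\Sigma^{-\alpha}-\Sigma^{-\alpha})\Sigma^{1/2}\big\|_F^2+\big|\tilde\Sigma^{-\alpha}(\tilde a-a)\big|^2 .
\]
Put $\Gamma=\int(q-p)(x-a)(x-a)^\top$. By \eqref{lecam}, $|\tilde a-a|+\|\Gamma\|\le C\sqrt\D$, and $\tilde\Sigma=\Sigma+\Gamma+O(\D)\succeq\frac\eta2I$. Taylor's formula gives
\[
\tilde\Sigma^{-\alpha}-\Sigma^{-\alpha}=L+O(\eta^{-3}\D),\qquad
\tilde\Sigma^{-\alpha}(\tilde a-a)=\int(q-p)f+O(\eta^{-3}\D).
\]
Here, in an eigenbasis of $\Sigma$, $L_{ij}=\Gamma_{ij}(\lambda_i^{-\alpha}-\lambda_j^{-\alpha})/(\lambda_i-\lambda_j)$, read as a derivative when $\lambda_i=\lambda_j$. If $\lambda_i\ge\lambda_j$, then $|L_{ij}|\le|\Gamma_{ij}|\lambda_j^{-\alpha}/\lambda_i$. Consequently
\[
\|L\Sigma^{1/2}\|_F^2\le2\sum_{i,j}\Gamma_{ij}^2\lambda_i^{-1}\lambda_j^{-2\alpha}=2\Big\|\int(q-p)yf^\top\Big\|_F^2 .
\]
Let $g=(1,y)\otimes f$, so that $|g|\le C/\eta$ and $\int p|g|^2=K$. On $\{q\le3p\}$ we use Cauchy--Schwarz. On $\{q>3p\}$ we use $q-p\le2(q-p)^2/(p+q)$. This yields $|\int(q-p)g|\le2\sqrt{K\D}+C\D/\eta$. Altogether, $\int p|f-\tilde f|^2\le C(K\D+\eta^{-6}\D^2)$, and $\eta^{-6}\D\le\eta^3$.
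\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
We show by induction on $k$ that $\ds(\mu,\nu)\le C\e^{\beta_k}$ whenever the support of $\mu$ has affine dimension at most $k$, with no such restriction on $\nu$. For $k=0$ we have $\ds=W_2$, so $\beta_0=1$. In the inductive step we may assume that $\e$ is small.

Let $\sigma$ be the minimum of $\tau$, $T$, and the first time $\D=\eta^9$. By Lemma~\ref{drift},
\[
\E\Big[\D_\sigma\exp\Big(-C\int_0^\sigma(K+\eta^3)\Big)\Big]\le CT\e^{2(1-2\alpha)} .
\]
With Lemma~\ref{kurt}, this gives $\P(\D_\sigma=\eta^9)\le\eta+\eta^{-B}\e^{2(1-2\alpha)}$ for some $B=B(d)\ge1$. Choose $\eta=\e^{2(1-2\alpha)/(B+1)}$. Then $\P(\sigma\ne\tau)\le3\eta$ and $\e^2\le\eta$. Comparing both measures with the law of $x$ under $q_\sigma\pi$ gives
\[
W_2^2(\mu_\sigma,\nu_\sigma)\le2e_\sigma+C\sqrt{\D_\sigma}\le2e_\sigma+C\eta .
\]

On $\{\sigma=\tau\}$, project $\mu_\sigma$ along its least eigenvector onto the hyperplane through its mean. The resulting measure $\bar\mu$ lies in the ball of radius $3$, has affine dimension at most $k-1$, and satisfies $W_2^2(\bar\mu,\mu_\sigma)\le\eta$. The induction hypothesis applies to both $(\bar\mu,\mu_\sigma)$ and $(\bar\mu,\nu_\sigma)$. By the triangle inequality and \eqref{markov},
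\[
\ds^2(\mu,\nu)\le C\,\E(\eta+e_\sigma)^{\beta_{k-1}}+12\eta\le C\eta^{\beta_{k-1}} .
\]
So we can take $\beta_k=\beta_{k-1}(1-2\alpha)/(B+1)$.
\end{proof}

\subsection{The case $\alpha=0$}

\begin{theorem}\label{thm:zero}
Let $0<\beta<1/2$ and $\beta\le2/(3+\sqrt d)$. All probability measures $\mu,\nu$ on a ball of radius $R$ in $\R^d$ satisfy, with an absolute constant $C$,
\[
\dz(\mu,\nu)\le\frac{Cd}{\sqrt{1-2\beta}}\,R^{1-\beta}W_2(\mu,\nu)^\beta .
\]
\end{theorem}

\begin{remark}
For $d=1$ every $\beta<1/2$ is allowed, and no $\beta>1/2$ is possible. Indeed, let $\mu$ be uniform on $\{\pm1\}$ and let $\nu$ be its dilate by $1+\e$. Let $a_t$ and $(1+\e)b_t$ be their mean processes. By scaling, $b_1$ has the law of $a_{(1+\e)^2}$. Since $\frac{\mathrm d}{\mathrm dt}\E a_t^2=\E(1-a_t^2)^2>0$, we get
\[
\dz^2(\mu,\nu)\ge2\E|a_\infty-b_\infty|\ge2\E|a_1-b_1|\ge\E b_1^2-\E a_1^2\ge c\e .
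\]
\end{remark}

The proof balances two effects of the covariance. Its top eigenvalue drives the two processes apart, but it also forces them to localize.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $a',\Sigma'$ be the mean and covariance of $\nu_t$. Put $b=a-a'$, $\bar\Sigma=(\Sigma+\Sigma')/2$, $V=\tr\bar\Sigma\le1$ and $\lambda=\|\bar\Sigma\|$.

\emph{Localization.} Let $\rho=2/(1+\sqrt d)$, so that $1-\rho=(d-1)\rho^2/4$. Every eigenvalue $u$ of $\bar\Sigma$ satisfies $u^2-\rho\lambda u\ge-\rho^2\lambda^2/4$. Applying this to all eigenvalues but the largest gives $\tr\bar\Sigma^2\ge\rho\lambda V$. By \eqref{calc} and convexity,
\begin{equation}\label{V}
\operatorname{drift}(V)\le-\rho\lambda V .
\end{equation}
Also, in law, $\mu_t$ is the posterior of $X\sim\mu$ given $tX+B_t$, where $B$ is an independent Brownian motion \cite[Section 2.2]{AXY}. The posterior mean is a better estimator than $X+B_t/t$, so $\E(\tr\Sigma_t)^2\le\E|B_t/t|^4\le3d^2/t^2$. Thus $v=(1+t)V$ satisfies $\E v^2\le Cd^2$.

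\emph{Separation.} Let $\sigma$ be the first time $\D=1$, and let $t\le\sigma$. Put $H=\int h=(2-\D)/4\in[\frac14,\frac12]$ and $w=(px+qx')/(p+q)$. Then
\[
b=\int(p-q)w+2\int h(x-x'),\qquad\int h|x-x'|^2\le e/4 .
\]
For a unit vector $u$, convexity gives $\int(p+q)\big(u\cdot(w-\frac{a+a'}2)\big)^2\le2\lambda+|b|^2/2$. Since $\int(p-q)=0$, \eqref{lecam} yields
\[
|b|\le\sqrt{\D(2\lambda+|b|^2/2)}+\sqrt{e/2}.
\]
The function $s\mapsto s-\sqrt{\D(2\lambda+s^2/2)}$ has slope at least $1-1/\sqrt2$ and vanishes at $\sqrt{\lambda\D/H}$. Hence
\begin{equation}\label{b}
|b|\le\sqrt{\lambda\D/H}+3\sqrt e .
\end{equation}
Because $f-f'=(x-x')-b$, we obtain
\begin{equation}\label{D}
\operatorname{drift}(\D)\le\big(\sqrt H|b|+\sqrt e/2\big)^2\le\big(\sqrt{\lambda\D}+3\sqrt e\big)^2 .
\end{equation}

\emph{Balance.} Let $U=\D+(1+t)e$ and $\Phi=V^{1-\beta}U^\beta$, which is concave in $(V,U)$. The hypothesis on $\beta$ says that $\beta\le(1-\beta)\rho$. So the term $\lambda\D$ in \eqref{D} is absorbed by \eqref{V}, and
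\[
\operatorname{drift}(\Phi)\le V^{1-\beta}U^{\beta-1}\big(6\sqrt{V\D e}+10e\big)\le10(1+t)^{2\beta-2}v^{1-\beta}(1+\sqrt v)\,e^\beta .
\]
By H\"older's inequality, the right-hand side has expectation at most $Cd^2\e^{2\beta}(1+t)^{2\beta-2}$. Integrating gives $\E\Phi_{\sigma\wedge T}\le Cd^2\e^{2\beta}/(1-2\beta)$ for every $T$.

On $\{\sigma\le T\}$ we have $V_\sigma\le\Phi_\sigma$. By orthogonality of martingale increments and \eqref{b},
\[
\dz^2(\mu,\nu)\le\E|b_{\sigma\wedge T}|^2+4\E V_{\sigma\wedge T}\le C\big(\E\Phi_{\sigma\wedge T}+\E V_T+\e^2\big).
\]
Let $T\to\infty$.
\end{proof}

\section{Dependence on the dimension}\label{sec:dim}

\begin{theorem}\label{thm:dim}
For every $\beta>0$ there is a dimension $n$ in which $\dz/W_2^\beta$ is unbounded over pairs of distinct probability measures on the unit ball. Consequently, $\beta_*(d,0)\to0$ as $d\to\infty$.
\end{theorem}

We hide an angle $\xi$ in $n$ conditionally independent coordinates, with the phase $m^j\xi$ carried by frequency $4^j$. This is a Riesz-product version of the expanding-map encodings used in analog coding \cite{CW}. Each time the clock is multiplied by $16$, the scheme learns $\xi$ about $m$ times more accurately. For large $n$ the posterior of $\xi$ stays almost symmetric, so the gap between the estimates of two nearby schemes hardly changes. Relative to the width of the posterior, this gap therefore grows by a factor of order $m$ at every scale.

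\subsection{The construction}

Fix an integer $N\ge2$ and let $m=4^N$. In this section $C,c$ may depend on $N$ but not on $n$, and $n$ is sufficiently large given $N$. Set
\[
s_l=16^l,\qquad L=\lceil\log_4n\rceil,\qquad r=n^{-1/2+1/100},\qquad\kappa=\exp(-n^{1/100}).
\]
For $\xi\in\R/2\pi\Z$, consider the Riesz product
\[
\rho_\xi(\mathrm dx)=\prod_{j\ge1}\Big(1+\tfrac12\cos(4^jx-m^j\xi)\Big)\dd x ,
\]
a $2\pi$-periodic measure on $\R$ with mass $2\pi$ on each period. For $s\ge1$ and $\theta\in\R^n$, the \emph{state} $(s,\theta)$ is the probability measure proportional to
\[
\exp\big(\theta\cdot x-\tfrac s2|x|^2\big)\dd\xi\prod_{k=1}^n\rho_\xi(\mathrm dx_k).
\]
We write $\av\cdot$ for expectation in a state, $a=\av x$, and $\Sigma$ for the covariance of $x$.

We use the usual Bayesian description of SL \cite[Section 2.2]{AXY}, with time shifted by one. If $\mathrm d\theta=a\dd s+\mathrm dW$, then the $x$-marginal of the state is Eldan's $0$-scheme, and $\mathrm d\av\psi=\Cov(\psi,x)\cdot\mathrm dW$ for bounded $\psi(\xi)$. Starting from $(1,0)$, we may take $\theta_s=(s-1)X+B_{s-1}$, where $(\xi,X)$ is drawn from the initial state and $B$ is an independent Brownian motion. The state at time $s$ is then the law of $(\xi,X)$ given $\F_s=\sigma(\theta_u:u\le s)$.

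Let $\phi_s$ be the $\mathcal N(0,1/s)$ density and $\ell(y;\xi)=\log(\phi_s*\rho_\xi)(y)$. Put $y=\theta/s$. In the state $(s,\theta)$, the density of $\xi$ is proportional to $e^{\Lambda(\xi)}$, where $\Lambda(\xi)=\sum_k\ell(y_k;\xi)$. Given $\xi$, the vector $x$ has mean and covariance
\begin{equation}\label{tweedie}
a^\xi=y+s^{-1}\big(\partial_y\ell(y_k;\xi)\big)_k,\qquad
\Sigma^\xi=s^{-1}\operatorname{diag}\big(1+s^{-1}\partial_y^2\ell(y_k;\xi)\big).
\end{equation}

The following three lemmas are proved in Section~\ref{sec:tech}.

\begin{lemma}\label{reg}
Let $s\in[s_l,s_{l+1}]$ and $1\le p+q\le3$. Then $|\partial_y^p\partial_\xi^q\ell|\le Cs^{p/2}m^{lq}$, with an absolute constant when $q=0$. If $i\le l$, shifting $\xi$ by an element of $2\pi m^{-i}\Z$ changes this derivative by at most $C4^{i-l}s^{p/2}m^{lq}$.
\end{lemma}

In particular, $|a^\xi-y|\le C\sqrt{n/s}$, and $\|s\Sigma^\xi\|\le C_0$ for an absolute constant $C_0$. From now on we assume $m\ge4\cdot16^{C_0+2}$.

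\begin{lemma}\label{conc}
Start from $(1,0)$. For $l>2L$ there is an $\F_{s_l}$-measurable $c_l$ with the following property. Put
\[
G_l=c_l+m^{-l}[-r,r]+2\pi m^{L-l}\Z ,
\]
and let $E_l$ be the event that the state gives $\{\xi\notin G_l\}$ mass at most $\kappa$ at all times $s\ge s_l$. Then $\P(E_l^c\mid\F_{s_{l-2L}})\le\kappa^3$.
\end{lemma}

Define $\psi_l(\xi)=m^L\sin(m^{l-L}(\xi-c_l))$. Each point of $G_l$ has the form $c_l+m^{-l}\zeta+\gamma$ with $|\zeta|\le r$ and $\gamma\in2\pi m^{L-l}\Z$, and there $\psi_l=\zeta+O(r^3)$. Let $\zeta'$ be the corresponding coordinate on $G_{l+1}$. On $G_l\cap G_{l+1}$, the difference $\zeta'-m\zeta$ is constant modulo $2\pi m^L$ and at most $(m+1)r$ in size, so it is constant. Hence
\begin{equation}\label{switch}
\psi_{l+1}-m\psi_l=\text{const}+O(r^3)\quad\text{on }G_l\cap G_{l+1}.
\end{equation}
We have $|\psi_l|\le m^L\le(4n)^N$, while $\kappa$ is smaller than any power of $1/n$. Sets of mass $O(\kappa)$ therefore contribute negligibly to every average below.

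\begin{lemma}\label{laplace}
Let $s\in[s_l,s_{l+1}]$, and suppose the state $(s,\theta)$ gives $\{\xi\notin G_l\}$ mass at most $2\kappa$. Put $g=\sqrt s\Cov(\psi_l,x)=\sqrt s\,\nabla_\theta\av{\psi_l}$. Then, for some vector $U$ with $|U|\le C\sqrt n$,
\[
c/n\le\Var(\psi_l)\le Cr^2,\qquad\big\|s\nabla_\theta^2\av{\psi_l}\big\|\le Cn^2r^6,\qquad\|s\Sigma-Ug^\top\|\le C_0+1 .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:dim}}

Let $\theta'$ be a second solution driven by the same $W$, with averages $\av\cdot'$ and mean $a'$. Set
\[
\Delta=\theta'-\theta,\qquad Z=|\Delta|/\sqrt s,\qquad Y_l=\av{\psi_l}'-\av{\psi_l}.
\]
As in \cite{KL}, $\frac{\mathrm d}{\mathrm ds}\Delta=a'-a=\int_0^1\Sigma(s,\theta+u\Delta)\Delta\dd u$, so $|\Delta|$ is nondecreasing.

\paragraph{One scale.} Suppose that $s\in[s_l,s_{l+1}]$, that $Z\le1/n$, and that the state $(s,\theta)$ gives $G_l^c$ mass at most $\kappa$. Along the segment from $\theta$ to $\theta'$, the function $\Lambda$ changes by at most $C\sqrt nZ=o(1)$. So Lemma~\ref{laplace} applies on the whole segment. Its Hessian bound shows that $g\cdot\Delta/\sqrt s=Y_l+O(n^2r^6Z^2)$ at each point of the segment. Its covariance bound and its Hessian bound then give, respectively,
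\begin{equation}\label{ode}
s\frac{\mathrm dZ}{\mathrm ds}\le(C_0+2)Z+C_1\sqrt n\,|Y_l|,\qquad
s\frac{\mathrm d[Y_l]}{\mathrm ds}\le Cn^4r^{12}Z^2 ,
\end{equation}
where $[Y_l]$ is the quadratic variation of the martingale $Y_l$, and $C_1$ depends only on $N$.

Fix $A\ge2C_1$, depending only on $N$. Suppose that at some time in $[s_l,s_{l+1})$ we have
\begin{equation}\label{cone}
Z\le A\sqrt n\,|Y_l| ,
\end{equation}
and let $Y^0$ be the value of $Y_l$ at that time. Call the scale \emph{successful} if, at time $s_{l+1}$, we have $|Y_{l+1}|\ge\frac m2|Y^0|$ and \eqref{cone} holds with $l+1$ in place of $l$.

Stop when $s=s_{l+1}$, when $Z$ reaches $1/n$, when the mass of $G_l^c$ exceeds $\kappa$, or when $|Y_l-Y^0|=|Y^0|/4$. Up to that time, \eqref{ode} gives
\[
Z\le16^{C_0+2}(A+2C_1)\sqrt n\,|Y^0|\le\tfrac m2A\sqrt n\,|Y^0| .
\]
The quadratic variation accumulated by $Y_l$ is thus at most $Cn^5r^{12}|Y^0|^2=o(|Y^0|^2)$. So the last stopping condition occurs with conditional probability at most $1/4$. If we reach $s_{l+1}$ and $E_{l+1}$ holds, then \eqref{switch} and $|a^\xi-y|\le C\sqrt{n/s}$ give
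\[
|Y_{l+1}-mY_l|\le Cr^3\sqrt n\,Z=o(|Y^0|).
\]
We have proved the following. \emph{Outside an event of conditional probability $1/4$, on $E_l\cap E_{l+1}$ either $Z$ reaches $1/n$ or the scale is successful.}

\paragraph{A starting point.} Start $\theta$ from $(1,0)$, and let $v_l$ be the expectation of $\Var(\psi_l)$ at time $s_l$. By Lemmas~\ref{conc} and~\ref{laplace}, $c/n\le v_l\le1$ for all $l>2L$. So some $l=l_0$ has $v_{l+1}\le2v_l$. By \eqref{switch}, the expectation of $\Var(\psi_l)$ at time $s_{l+1}$ is at most $2m^{-2}v_{l+1}+Cr^6\le v_l/2$. It\^o's isometry gives
\[
\E\int_{s_l}^{s_{l+1}}|g|^2\,\frac{\mathrm ds}s\ge\frac{v_l}2\ge\frac cn .
\]
Since $|g|\le n^C$, there is $s_*\in[s_l,s_{l+1})$ at which $|g|^2\ge c/n$ with probability at least $n^{-C}$. On the other hand, by Lemma~\ref{conc},
\begin{equation}\label{start}
\P\big((E_{l_0}\cap\dots\cap E_{l_0+2L+1})^c\mid\F_{s_*}\big)\le\kappa
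\end{equation}
except with probability $(2L+2)\kappa^2$. Fix a history up to time $s_*$ with both properties, and condition on it from now on.

Let $\theta'_{s_*}=\theta_{s_*}+\e g/|g|$, and let $\mu$ and $\nu_\e$ be the $x$-marginals of the two states at time $s_*$. For small $\e$ we have $Y_{l_0}=|g|Z+O(Z^2)\ge cZ/\sqrt n$. So \eqref{cone} holds at time $s_*$, provided $A$ was chosen large enough in terms of $N$.

\paragraph{Iteration.} Let $S_j\in\F_{s_{l_0+j}}$ be the event that the first $j$ scales are successful, where all scales count as successful once $Z$ has reached $1/n$. These events decrease. We claim that $\P(S_{j+1})\ge\P(S_j)/2$, and argue by induction as in the proof of the Lov\'asz local lemma. By the one-scale estimate, it suffices to show
\[
\P\big(S_j\cap(E_{l_0+j}\cap E_{l_0+j+1})^c\big)\le\P(S_j)/4 .
\]
For $j\le2L$, the left-hand side is at most $\kappa$ by \eqref{start}, while $\P(S_j)\ge4^{-L}$. For $j>2L$, Lemma~\ref{conc} bounds it by $2\kappa^3\P(S_{j-2L})\le2\kappa^34^L\P(S_j)$. Since $4^L\le4n$, the claim follows.

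\paragraph{Conclusion.} Now $n$ and the starting state are fixed, and constants may depend on them. A successful scale multiplies $|Y|$ by at least $m/2$, whereas $|Y_l|\le2m^L$ always. So for some
\[
J=\frac{\log(1/\e)}{\log(m/2)}+O(1),
\]
the process $Z$ has reached $1/n$ on $S_J$. By monotonicity, $|\Delta|\ge1/n$ at time $s_{l_0+J}$ with probability at least $2^{-J}$. Since $a'-a$ is a martingale with limit $X^{\nu_\e}-X^\mu$, we have $\|\Delta_s\|_{L^2}\le\e+s\,\dz(\mu,\nu_\e)$. As $m/2=2^{2N-1}$, this gives
\begin{equation}\label{lower}
\dz(\mu,\nu_\e)\ge c\,32^{-J}\ge c\,\e^{5/(2N-1)} .
\end{equation}
The measures $\mu$ and $\nu_\e$ give $\{|x|>R\}$ mass at most $Ce^{-R^2/4}$, uniformly in $\e\le1$. Also $W_2^2(\mu,\nu_\e)\le2\int|x|^2\dd|\mu-\nu_\e|\le C\e$, since $\nu_\e$ is an exponential tilt of $\mu$.

Suppose that $\dz\le CW_2^\beta$ on the unit ball of $\R^n$. By \eqref{markov}, $\dz\le CRW_2^\beta$ on the ball of radius $R\ge1$. Let $\mu^R$ be the image of $\mu$ under the nearest-point projection onto that ball. Summing the bound over the pairs $(\mu^{2^jR},\mu^{2^{j+1}R})$ and using Theorem~\ref{thm:top} gives $\dz(\mu,\mu^R)\le Ce^{-cR^2}$, and likewise for $\nu_\e$. The projection is $1$-Lipschitz, so the choice $R=\log(1/\e)$ yields
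\[
\dz(\mu,\nu_\e)\le C\e^{\beta/2}\log(1/\e).
\]
Comparing with \eqref{lower} forces $\beta\le10/(2N-1)$, and $N$ is arbitrarily large. Finally, $\dz$ and $W_2$ are unchanged by the inclusion $\R^n\subset\R^d$, so $\beta_*(d,0)$ is nonincreasing in $d$. \qed

\subsection{Proofs of technical results}\label{sec:tech}

\subsubsection{Proof of Lemma~\ref{reg}}

Put $w=m^l$. Write $\rho_\xi=PQ$, where $P(x;\xi)$ is the product of the factors with $j\le l$, and
\[
Q=\sum_\omega c_\omega e^{\mathrm i(\omega x-\Omega\xi)},\qquad
\omega=\sum_{j>l}\epsilon_j4^j,\quad\Omega=\sum_{j>l}\epsilon_jm^j,\quad0<c_\omega\le1 .
\]
Here $\epsilon_j\in\{0,\pm1\}$, with finitely many nonzero. The frequencies $\omega$ are distinct multiples of $4^{l+1}\ge\sqrt s$, and $|\Omega|/w\le C(|\omega|/\sqrt s)^N$.

For real $u$ and complex $z$ we have $|\cos(u+z)-\cos u|\le e^{|z|}-1$. Hence, for complex $z,\zeta$,
\begin{equation}\label{P}
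\Big|\frac{P(y+z/\sqrt s;\,\xi+\zeta/w)}{P(y;\xi)}-1\Big|\le e^{2|z|+2|\zeta|}-1 .
\end{equation}
Shifting the contour by $\mathrm i\omega/s$ gives, for $|z|,|\zeta|\le1$ and an absolute constant $C$,
\begin{equation}\label{fourier}
\Big|\int\phi_s(x-y-z/\sqrt s)\,P(x;\xi+\zeta/w)\,e^{\mathrm i\omega x}\dd x\Big|\le CP(y;\xi)\,e^{-\omega^2/(4s)} .
\end{equation}
Apply Cauchy's estimates to these integrals, differentiate $e^{-\mathrm i\Omega\xi}$ directly, and sum over $\omega$. This gives $|\partial_y^p\partial_\xi^q(\phi_s*\rho_\xi)|\le Cs^{p/2}w^qP(y;\xi)$, with an absolute constant if $q=0$.

The measure $Q$ is nonnegative, has mean one, and has period $2\pi4^{-l-1}\le2\pi/\sqrt s$. Integrating only over $|x-y|\le2\pi/\sqrt s$ and using \eqref{P}, we get
\begin{equation}\label{low}
(\phi_s*\rho_\xi)(y)\ge cP(y;\xi)
\end{equation}
with an absolute constant. The first assertion follows.

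For the second, deleting the factors with $j<i$ makes $\rho_\xi$ invariant under the shift. For the product of the deleted factors, the right-hand side of \eqref{P} improves to $4^{i-l}e^{2|z|+2|\zeta|}$. The same estimates therefore show that the deletion changes $\partial_y^p\partial_\xi^q\ell$ by at most $C4^{i-l}s^{p/2}w^q$. Apply this at $\xi$ and at its shift. \qed

\subsubsection{Proof of Lemma~\ref{conc}}

Let $s'=s_{l-2L}$, and condition on $\F_{s'}$ and $\xi$. The coordinates $X_k$ are then independent, with laws proportional to $\phi_{s'}(x-y_k)\rho_\xi(\mathrm dx)$, where $y=\theta_{s'}/s'$. Fix $j$ with $l-L\le j\le l$, and expand $\rho_\xi=PQ$ as above, at scale $l-2L$.

In $\int\phi_{s'}(x-y_k)e^{\mathrm i4^jx}\rho_\xi(\mathrm dx)$, consider the terms whose top frequency is $-4^j$. Their sum is $\frac14e^{\mathrm im^j\xi}$ times the part of the normalizing integral that involves only indices below $j$. All remaining terms, in both integrals, have frequency at least $4^j/2$ in absolute value. Since $16^j/s'\ge n^2$, \eqref{fourier} and \eqref{low} give
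\[
\E\big[e^{\mathrm i4^jX_k}\mid\F_{s'},\xi\big]=\tfrac14e^{\mathrm im^j\xi}+O(e^{-cn^2}).
\]

The observable vector $\hat X=(\theta_{s_l}-\theta_{s'})/(s_l-s')$ equals $X$ plus independent Gaussian noise. The noise multiplies this Fourier coefficient by a number in $[1/e,1]$. By Hoeffding's inequality, the argument of $\sum_ke^{\mathrm i4^j\hat X_k}$ is within $r/2$ of $m^j\xi$ modulo $2\pi$, simultaneously for all these $j$, except with probability $4(L+1)e^{-cnr^2}\le\kappa^4$.

Let $c_l$ be the least angle in $[0,2\pi]$ consistent with all these estimates, or $0$ if there is none. If $\xi$ is also consistent with them, then $m^j(\xi-c_l)\equiv u_j$ modulo $2\pi$, with $|u_j|\le r$. Since $(m+1)r<2\pi$, we have $u_{j+1}=mu_j$. Thus $|u_{l-L}|\le m^{-L}r$, which means that $\xi\in G_l$. The posterior mass of $G_l^c$ is a martingale for $s\ge s_l$, with mean at most $\kappa^4$ given $\F_{s'}$. Doob's inequality finishes the proof. \qed

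\subsubsection{Proof of Lemma~\ref{laplace}}

Put $w=m^l$, $\psi=\psi_l-\av{\psi_l}$ and $A^\xi=\sqrt s(a^\xi-a)$. Use Taylor's formula at $c_l$, together with \eqref{tweedie} and Lemma~\ref{reg} for $i=l-L$. Since $4^{-L}\le r^2$ and $\av{\Lambda'}=0$, on $G_l$ we have $|\psi|\le3r$, $\psi'/w=1+O(r^2)$, and
\[
A^\xi=\psi U+O(\sqrt n\,r^2),\qquad s\Sigma^\xi=s\Sigma^{c_l}+O(r),\qquad\Lambda'/w=-H\psi+O(nr^2).
\]
Here $U$ and $H$ do not depend on $\xi$, and $|U|\le C\sqrt n$, $|H|\le Cn$.

Integration by parts on the circle gives $\av{F\Lambda'}=-\av{F'}$. Taking $F=\psi$ and $F=\psi^2$, we obtain
\[
H\av{\psi^2}=1+O(nr^3),\qquad H\av{\psi^3}=O(nr^4).
\]
As $nr^3\to0$, it follows that $c/n\le\av{\psi^2}\le Cr^2$, that $H\ge c/r^2$, and that $|\av{\psi^3}|\le Cnr^6$. Conditioning on $\xi$ now yields
\begin{align*}
g&=\av{\psi A^\xi}=\av{\psi^2}U+O(\sqrt n\,r^3),\\
s\Sigma&=\av{s\Sigma^\xi}+\av{A^\xi(A^\xi)^\top}=\av{s\Sigma^\xi}+Ug^\top+O(nr^3),\\
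s\nabla^2_\theta\av{\psi_l}&=\av{\psi\,s\Sigma^\xi}+\av{\psi A^\xi(A^\xi)^\top}=O(r^2)+\av{\psi^3}UU^\top+O(nr^4)=O(n^2r^6),
\end{align*}
with matrix errors in operator norm. \qed

\section{Conclusion and future work}\label{sec:conc}

In dimensions $d\ge2$, Eldan's $\alpha$-distance metrizes Wasserstein convergence exactly when $\alpha<1/2$. It then does so on all of $\Pt$, with a H\"older modulus on bounded sets. Two questions remain open.

\paragraph{The optimal exponent.} We know that $\beta_*(d,0)$ tends to zero and is at least $2/(3+\sqrt d)$, but we prove no rate in Theorem~\ref{thm:dim}. For $0<\alpha<1/2$, the induction in Theorem~\ref{thm:holder} loses a factor in each dimension, and we do not expect its exponent to be sharp.

\paragraph{The critical scheme on smaller classes.} The counterexample for $\alpha=1/2$ uses measures that collapse onto a line. It leaves open whether $\mathsf d_{1/2}$ is H\"older equivalent to $W_2$ on classes that exclude such collapse, such as isotropic log-concave measures.

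\begin{thebibliography}{99}\small
\bibitem{AXY} T. Alberts, Y. Xu and Q. Ye. Joint stochastic localization and applications. arXiv:2505.13410.
\bibitem{CW} B. Chen and G. W. Wornell. Analog error-correcting codes based on chaotic dynamical systems. \emph{IEEE Trans. Commun.} 46 (1998).
\bibitem{CEP} S. Chewi, K. Eichinger and A.-A. Pooladian. Near-Lipschitz stability of the Kim--Milman flow map. arXiv:2606.23383.
\bibitem{DM} A. Delalande and Q. M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172 (2023).
\bibitem{Eld} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48 (2020).
\bibitem{GK} I. Gy\"ongy and N. Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105 (1996).
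\bibitem{Jak} A. Jakubowski. On the Skorokhod topology. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986).
\bibitem{KL} B. Klartag and J. Lehec. Thin-shell bounds via parallel coupling. arXiv:2507.15495.
\bibitem{KP} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991).
\bibitem{MS} D. Mikulincer and Y. Shenfeld. The Brownian transport map. arXiv:2111.11521.
\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, September 2026, github.com/openai/math.
\bibitem{Ric} \'E. Ricard. H\"older estimates for the noncommutative Mazur maps. \emph{Arch. Math.} 104 (2015).
\bibitem{WW} S. Wang and X. Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534.
\end{thebibliography}

\end{document}
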